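\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A speed limit for Rayleigh--Taylor bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

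\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear stage of the Rayleigh--Taylor instability for a deep ideal
fluid with a periodic free surface. We prove a minimum principle for the vertical
velocity, valid for every regular solution in two and three space dimensions.
It shows that, after an explicit transient, bubbles cannot advance faster than
$C\sqrt{|g|\lambda}$, where $\lambda$ is the period and $C$ is an absolute
constant. This is the upper bound in the terminal velocity law of Davies--Taylor
and Layzer. In two dimensions $C=1/\sqrt{2\pi}$, and this is the optimal constant
in the minimum principle. We deduce that spikes move at least as fast as in free
fall and that the kinetic energy is $O(t^3)$. In two dimensions, a linear bound
for bubbles persists after overturning. The main tool is a pointwise lower bound
for the Taylor coefficient whose constant does not depend on the shape of the
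surface. In three dimensions it rests on an estimate of Beurling type for the
harmonic measure of a graph.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the late stage of the Rayleigh--Taylor instability. When a
heavy fluid lies on top of air, the air rises into it as rounded bubbles, and the
fluid falls between them in thin spikes. The accepted description of this motion
is that the spikes fall freely, while the bubbles stop accelerating and reach a
terminal velocity of order $\sqrt{|g|\lambda}$, where $\lambda$ is the horizontal
period. This law goes back to the work of Dumitrescu~\cite{Dum} and of Davies and
Taylor~\cite{DT} on bubbles in tubes. Layzer~\cite{Lay} obtained it from a
one-mode approximation of the flow near the tip of a bubble, and
Garabedian~\cite{Gar} and Vanden-Broeck~\cite{VB} studied the corresponding steady
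flows. The description is supported by computations and by formal asymptotics;
see~\cite{BMO,CW} and the survey of Kull~\cite{Kull}.

Much less is known about solutions of the full time-dependent equations.
Sideris~\cite{Sid} used a virial argument to show that a drop surrounded by vacuum
spreads linearly in time. For the problem considered here, Alazard and
Zuily~\cite{AZ} deduced from their virial identity that a product of the amplitude
and a power of the slope grows algebraically. Their bound does not distinguish
bubbles from spikes. For two miscible fluids, Kalinin, Menon and Wu~\cite{KMW}
bounded an averaged width of the mixing zone by $Ct^2$, and by $Ct^{3/2}$ once
molecular diffusion dominates. For two immiscible fluids, Gebhard, Kolumb\'an and
Sz\'ekelyhidi~\cite{GKS} constructed weak solutions whose mixing zone grows like
$t^2$ in both directions, in a channel of fixed width. We know of no earlier proof
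that the velocity of bubbles remains bounded.

Our main result is that it does, for arbitrary regular solutions, with the
predicted dependence on $g$ and $\lambda$. The mechanism is that the Taylor sign
condition, whose failure causes the instability, is restored at every point where
the fluid moves fast enough. A particle at such a point is accelerated in the
direction of gravity at least as strongly as a free body. This slows the bubbles
and drives the spikes.

\subsection{The equations}

We follow the conventions of~\cite{AZ}, in infinite depth. Let
$\T^d=\R^d/(\lambda\Z)^d$ and $k=2\pi/\lambda$. Points of the cylinder
$\T^d\times\R$ are written $z=(x,y)$, the vertical unit vector is $e_y$, and
$\nabla=\nabla_{x,y}$. The fluid domain and the free surface are
\[
\Omega(t)=\{y<\eta(t,x)\},\qquad \Sigma(t)=\{y=\eta(t,x)\},
\]
and $n$ is the outward unit normal. The velocity is $u=\nabla\phi$, where $\phi$ is
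the bounded harmonic function with trace $\psi$ on $\Sigma$. The equations are
\begin{equation}\label{WW}
\left\{
\begin{aligned}
&\partial_t\phi+\tfrac12|u|^2+P+gy=0 &&\text{in }\Omega(t),\\
&P=0 &&\text{on }\Sigma(t),\\
&\partial_t\eta=G(\eta)\psi:=\sqrt{1+|\nabla_x\eta|^2}\,\partial_n\phi|_{\Sigma}.
\end{aligned}
\right.
\end{equation}
The Rayleigh--Taylor problem is the case $g<0$. Gravity then points towards
$y=+\infty$, so that bubbles are troughs and spikes are crests. Their sizes are
\[
b(t)=-\min_x\eta(t,x),\qquad H(t)=\max_x\eta(t,x).
\]
The words ``above'' and ``below'' will always refer to the coordinate $y$. We
write $(V,B)=u|_\Sigma$ for the horizontal and vertical velocities on the surface,
and $a=-\partial_yP|_\Sigma$ for the Taylor coefficient.

\begin{defi}[regular solutions]
A regular solution on $[0,T]$ is a solution of \eqref{WW} such that
$(\eta,\psi)\in C^0([0,T];H^s(\T^d)\times H^s(\T^d))$ for some $s>2+d/2$, and
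$\int\eta\dd x=0$. It is global if this holds for all $T$.
\end{defi}

For such solutions $u$ and $P$ belong to $C^1(\overline{\Omega(t)})$. Analytic
data generate a regular solution for a short time, whatever the sign of $g$
(see~\cite{ABZ2} and~\cite[\S1.5]{AZ}).

\subsection{The speed of bubbles}

\begin{theo}[Speed limit]\label{T:speed}
Let $d\in\{1,2\}$ and $g<0$. There is a constant $\kappa_d>0$ depending only on
$d$, with $\kappa_1=2\pi$, such that the following holds. Consider a regular
solution on $[0,T]$ and set
\[
U_*=\sqrt{|g|\lambda/\kappa_d},\qquad U_0=-\min_xB(0,x).
\]

$i)$ For all $t\in[0,T]$,
\begin{equation}\label{minprinciple}
\partial_y\phi(t,\cdot)\ge-\max\{U_*,\,U_0-|g|t\}\quad\text{in }\overline{\Omega(t)}.
\end{equation}

$ii)$ For all $t\in[0,T]$,
\begin{equation}\label{linear}
b(t)\le b(0)+U_*t+\frac{(U_0-U_*)_+^2}{2|g|}.
\end{equation}

$iii)$ When $d=1$, the number $U_*=\sqrt{|g|/k}$ in \eqref{minprinciple} cannot be
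replaced by a smaller one.
\end{theo}

\begin{rema}
$i)$ There is no assumption of smallness or symmetry, and the estimates involve
neither the slope nor the curvature of the surface.

$ii)$ For $d=1$ one has $U_*\approx0.40\sqrt{|g|\lambda}$. Layzer's prediction is
$U_*/\sqrt3\approx0.23\sqrt{|g|\lambda}$. The steady bubbles computed in~\cite{VB}
have a smooth tip for speeds up to about $0.36\sqrt{|g|\lambda}$, and a cusp at
higher speeds.

$iii)$ These are a priori estimates, valid as long as the solution is regular. We
do not prove global existence, nor a lower bound for the speed of bubbles.
\end{rema}

\subsection{The Taylor coefficient}

Denote by $\cH f$ the bounded harmonic function in $\Omega$ which equals $f$ on
$\Sigma$, and set
\[
\beta=\cH y-y .
\]
This function is positive and harmonic in $\Omega$ and vanishes on $\Sigma$.
Theorem~\ref{T:speed} comes from the following inequality, in which time is only
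a parameter.

\begin{theo}\label{T:Taylor}
Let $d\in\{1,2\}$ and $g\in\R$. There is a constant $\kappa_d>0$ depending only on
$d$, with $\kappa_1=2\pi$, such that every regular solution satisfies
\begin{equation}\label{Taylor}
-\partial_nP\ge\Big(g+\frac{\kappa_d}{\lambda}|u|^2\Big)|\nabla\beta|
\quad\text{on }\Sigma .
\end{equation}
In particular, if $g<0$, then $a\ge0$ at every point of $\Sigma$ where $|u|\ge U_*$.
\end{theo}

\begin{rema}
$i)$ With $\kappa_d$ replaced by $0$, this is the inequality behind Wu's proof of
the Taylor sign condition for $g>0$ \cite{Wu1,Wu2}. For $d=1$, Wu expressed
$-\partial_nP/|\nabla\beta|-g$ as a non-negative quadratic form in the velocity,
which Agrawal~\cite{Agr} exploited to treat $g=0$. The case $d=1$ of \eqref{Taylor}
is a sharp lower bound for the periodic version of this form, and its proof is
short.

$ii)$ The case $d=2$ takes up most of the paper. The difficulty is that the air may
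penetrate the fluid in long needles of arbitrarily small capacity.
\end{rema}

\subsection{Spikes and kinetic energy}

Let $E_k(t)=\frac12\iint_{\Omega(t)}|u|^2\dd z$.

\begin{coro}\label{C:spikes}
Let $d\in\{1,2\}$ and $g<0$, and consider a global regular solution.

$i)$ If the vertical velocity of a surface particle exceeds $U_*$ at some time,
then its vertical acceleration is at least $|g|$ at all later times.

$ii)$ The function $H$ is convex. Either it is non-increasing on $[0,+\infty)$, or
there is $t_1$ such that
\[
H(t)\ge\tfrac12|g|(t-t_1)^2\quad\text{for all }t\ge t_1 .
\]
The second case occurs whenever $\psi(0)=0$ and $\eta(0)\neq0$.

$iii)$ There is a constant $C$, depending on $g$, $\lambda$ and the initial data,
such that
\[
\lambda^{-d}E_k(t)\le\tfrac16\,g^2U_*t^3+C(1+t^2).
\]
\end{coro}

The leading term in $iii)$ is the energy of a freely falling jet which is fed by a
front advancing at speed $U_*$.

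\subsection{Long periods and overturning}

When the period is much larger than the scale of the initial perturbation, bubbles
are expected to merge, and the front to advance like $|g|t^2$ until it feels the
period. The next result gives the corresponding upper bound.

\begin{prop}\label{P:alpha}
Let $d\ge1$ and $g<0$. There is a constant $\alpha$ depending only on $d$, and not
on $\lambda$, with the following property. Consider a regular solution on $[0,T]$,
and let $\tau>0$ be such that $|\eta(0)|\le|g|\tau^2$, $|\psi(0)|\le g^2\tau^3$ and
$B(0)\ge-|g|\tau$. Then, for all $t\in[0,T]$,
\[
B(t,\cdot)\ge-\alpha|g|(t+\tau),\qquad b(t)\le\alpha|g|(t+\tau)^2 .
\]
\end{prop}

Finally, for $d=1$ we can allow the surface to overturn. By an \emph{embedded
solution} we mean a smooth family of simple closed curves $\Sigma(t)$ separating
the two ends of $\T\times\R$, together with a harmonic potential $\phi$ in the lower
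component $\Omega(t)$. We require that $\phi$ be smooth up to the boundary, that
$\phi$ and $\partial_t\phi$ be bounded, that the first two equations in \eqref{WW}
hold, and that $\Sigma(t)$ be transported by $u$. We set $b(t)=-\min_{\Sigma(t)}y$.

\begin{prop}\label{P:overturn}
Let $d=1$ and $g\le0$. Every embedded solution on $[0,T]$ satisfies
\[
b(t)\le b(0)+\frac{\log4}{k}
+\Big(2\log4\,\frac{|g|}{k}\,t^2+2t\osc\psi(0)\Big)^{1/2},\qquad 0\le t\le T .
\]
\end{prop}

\subsection{Plan of the paper}

Section~\ref{S:2} contains a formula for the pressure and the proof of
Theorem~\ref{T:Taylor} for $d=1$. The case $d=2$ is treated in Section~\ref{S:3}.
The results about the motion are proved in Section~\ref{S:4}, and
Section~\ref{S:5} gives the example which shows optimality. The estimate for
harmonic measure used in Section~\ref{S:3} is proved in Appendix~\ref{S:A}.

\section{The pressure}\label{S:2}

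\subsection{Harmonic measure and a comparison lemma}

We fix the time and recall some standard facts. The maximum principle holds in
$\Omega$ for subharmonic functions which are bounded above. A bounded harmonic
function $f$ has a limit $f(-\infty)$ as $y\to-\infty$, and $\nabla f=O(e^{ky})$, as
one sees from its Fourier series. By Green's formula,
\begin{equation}\label{omega}
(\cH f)(-\infty)=\int_\Sigma f\dd\omega,\qquad\text{where}\quad
\mathrm{d}\omega=\lambda^{-d}|\nabla\beta|\dd S .
\end{equation}
The probability measure $\omega$ is the harmonic measure with pole at $-\infty$. For
a graph, $\mathrm{d}\omega=\lambda^{-d}\gamma\dd x$, where $\gamma=1-G(\eta)\eta$ is
the weight which appears in the higher order virial identity of~\cite{AZ}.

We extend $\beta$ by $0$ outside $\Omega$. It is then Lipschitz and subharmonic, with
$\Delta\beta=\lambda^d\omega$. Its horizontal mean $\bar\beta(y)$ is therefore
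convex, non-increasing and $1$-Lipschitz. Moreover
\begin{equation}\label{ell}
\bar\beta(y)=\ell-y\quad\text{for }y\le-b,\qquad\text{where}\quad
\ell=\int_\Sigma y\dd\omega .
\end{equation}
Since $\Sigma$ is a graph, we may apply the maximum principle in $\Omega$ to
$\beta(\cdot-he_y)-\beta$ with $h>0$. It shows that $\beta$ is non-increasing in $y$.

The function $\partial_t\phi$ is bounded and harmonic, and $P=0$ on $\Sigma$. Hence
\begin{equation}\label{pressure}
\partial_t\phi=-\tfrac12\cH|u|^2-g\cH y,\qquad
P=\tfrac12\big(\cH|u|^2-|u|^2\big)+g\beta .
\end{equation}

\begin{lemm}\label{L:comparison}
Let $d\ge1$ and $Z\in\Sigma$. Set $u_0=u(Z)$ and $F=\cH|u-u_0|^2$. Then
$F\ge|u-u_0|^2$ in $\Omega$. If $F\ge m$ on the level set $\{\beta=\rho\}$ for some
$\rho>0$, then
\[
-\partial_nP(Z)\ge\Big(g+\frac{m}{2\rho}\Big)|\nabla\beta(Z)| .
\]
\end{lemm}

\begin{proof}
The first claim holds because $|u-u_0|^2$ is bounded and subharmonic. Since
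$|u-u_0|^2-|u|^2$ is bounded and harmonic, \eqref{pressure} can be written
$2P=F-|u-u_0|^2+2g\beta$. By the maximum principle, $F\ge m\beta/\rho$ in the
bounded set $\{0<\beta<\rho\}$. At $Z$, the functions $P$ and $\beta$ vanish and
$|u-u_0|^2$ vanishes to second order. We conclude by comparing normal derivatives.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Taylor} in two space dimensions}

Let $d=1$. The function $u_1-iu_2$ is holomorphic in $x+iy$, so $\log|u|+k\beta$ is
subharmonic in $\Omega$, and so is $e^{2k\beta}|u|^2$. The latter function is
bounded, since $u=O(e^{ky})$ and $\beta+y$ is bounded. It equals $|u|^2$ on $\Sigma$.
Therefore $\cH|u|^2\ge e^{2k\beta}|u|^2\ge(1+2k\beta)|u|^2$, and \eqref{pressure}
gives
\[
P\ge\big(g+k|u|^2\big)\beta\quad\text{in }\Omega .
\]
Both sides vanish on $\Sigma$, and \eqref{Taylor} follows with $\kappa_1=2\pi$.

\section{The Taylor coefficient in three space dimensions}\label{S:3}

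In this section $d=2$ and, after rescaling, $\lambda=1$. The letters $c$ and $C$
denote positive absolute constants. We shall prove the following result.

\begin{prop}\label{P:key}
There are absolute constants $L\ge1$ and $C$ such that, for any $u_0\in\R^3$ and
any point $z_0$ with $\beta(z_0)=3L$, the function $F=\cH|u-u_0|^2$ satisfies
\[
|u(z_0)|^2\le CF(z_0).
\]
\end{prop}

Since $|u(z_0)-u_0|^2\le F(z_0)$, the proposition implies that $F\ge c|u_0|^2$ on
$\{\beta=3L\}$. Theorem~\ref{T:Taylor} then follows from Lemma~\ref{L:comparison}.

The idea of the proof is the following. Around a point where $\beta$ is large, the
air occupies a very thin set at every scale. Such a set contributes little to the
Cauchy formula for the field $u-u_0$, which has no divergence and no curl.

\subsection{Notation}

We write $|z-z'|$ for the distance on the cylinder. Let
\[
\cE=y_+-\cE_0,\qquad
\cE_0(x,y)=\sum_{\xi\in\Z^2\setminus\{0\}}
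\frac{e^{2\pi i\xi\cdot x-2\pi|\xi||y|}}{4\pi|\xi|} .
\]
Then $\Delta\cE=\delta_0$, so that $\cE+1/(4\pi|z|)$ is smooth near the origin. Hence
\begin{equation}\label{kernel}
\begin{gathered}
-C\le\cE_0\le C|z|^{-1},\qquad |\nabla\cE|\le C(1+|z|^{-2}),\\
|\nabla\cE|\le Ce^{2\pi y}\quad\text{for }y\le-\tfrac12 .
\end{gathered}
\end{equation}

Balls $D(z,r)$ are taken in $\R^3$, where $\Omega$, $\beta$ and $\omega$ are regarded
as periodic. If $D=D(z,r)$, then $jD=D(z,jr)$. The mean $m(z,r)$ of $\beta$ over
$\partial D(z,r)$ satisfies
\begin{equation}\label{means}
m(z,0)=\beta(z),\qquad \partial_rm(z,r)=\frac{\omega(D(z,r))}{4\pi r^2}.
\end{equation}

We now fix three constants. Let $c_1>0$ be a lower bound for the Green function of
$D(0,10)$ on $\overline D(0,7)\times\overline D(0,7)$. Choose $\eps\in(0,1/12)$ such
that
\begin{equation}\label{eps}
(1-3\eps)c_1-\frac{3\eps}{20\pi}\ge\frac{c_1}2 .
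\end{equation}
By Harnack's inequality, we may then choose $M\ge20$ such that every non-negative
harmonic function $h$ in $D(0,M)$ satisfies $|h-h(0)|\le\eps h(0)$ in
$\overline D(0,10)$.

By Proposition~\ref{P:Beurling}, and because $\omega$ has mass one per period,
\begin{equation}\label{Frostman}
\omega(D(z,r))\le Cr\qquad\text{for all }z\text{ and all }r\le4M .
\end{equation}
For a ball $D$ of center $z_D=(x_D,y_D)$ and radius $r\le2$, set
\[
S_D=m(z_D,Mr)\ge\beta(z_D),\qquad \sigma_D=\frac{\omega(MD)}{r}\le C .
\]
The Riesz decomposition in $MD$ reads $\beta=h_D-Q_D$, where $h_D$ is the Poisson
integral of $\beta$ and $Q_D$ is the Green potential of $\omega$. Thus
\begin{equation}\label{Riesz}
|h_D-S_D|\le\eps S_D\ \text{ in }\overline{10D},\qquad
0\le Q_D(z)\le\int_{MD}\frac{\mathrm{d}\omega(z')}{4\pi|z-z'|_{\R^3}} .
\end{equation}

\subsection{The set where $\beta$ is small}

\begin{lemm}\label{L:thin}
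Let $L\ge1$ and let $D$ be a ball of radius $r\le2$. If $S_D\ge3L$, then
\[
\big|\{\beta<2L\}\cap2D\big|\le Cr^3\sigma_D^{3/2}S_D^{-9},\qquad
\iint_{\{\beta<2L\}\cap D}|\nabla\beta|^2\dd z\le CL^2r\sigma_D .
\]
Without the assumption on $S_D$, the last integral is at most $CL^2r$.
\end{lemm}

\begin{proof}
For $j\ge0$ set $r_j=2^{1-j}Mr$ and $q_j(z)=\omega(MD\cap D(z,r_j))/r_j$. By
\eqref{Riesz}, $Q_D\le\sum_jq_j$ in $2D$. We have $q_j\le C$ by \eqref{Frostman},
and $q_j\le2^j\sigma_D$. Hence $q_j^8\le C(2^j\sigma_D)^{1/2}$. By Fubini's theorem,
$\iint q_j\dd z\le C4^{-j}r^3\sigma_D$. It follows that
$\iint q_j^9\dd z\le C2^{-3j/2}r^3\sigma_D^{3/2}$, and Minkowski's inequality gives
\[
\iint_{2D}Q_D^9\dd z\le Cr^3\sigma_D^{3/2}.
\]
If $S_D\ge3L$, then $Q_D\ge(1-\eps)S_D-2L\ge S_D/4$ on $\{\beta<2L\}\cap2D$. This
proves the first estimate.

Let $\chi$ be a cut-off function supported in $2D$ and equal to $1$ on $D$, with
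$|\nabla\chi|\le C/r$. We test the equation $\Delta\beta=\omega$ against
$\chi^2(2L-\beta)_+$ and use the Cauchy--Schwarz inequality. This yields
\[
\iint_{\{\beta<2L\}}\chi^2|\nabla\beta|^2\dd z
\le4L\,\omega(2D)+CL^2r^{-2}\big|\{\beta<2L\}\cap2D\big| ,
\]
which implies the two remaining claims.
\end{proof}

\subsection{A Harnack inequality}

Let $D$ be a ball of radius $r\le2$. Denote by $\cG_D$ the Green function of the
open subset $\Omega\cap\{y>y_D-30\}$ of the cylinder. Given $L$, we say that a point
$z=(x,y)$ of the cylinder is \emph{attached} to $D$ if $\beta(z)\ge L$ and one of the
following conditions holds:
\begin{itemize}
\item[(a)] $z$ has a lift in $\overline D$;
\item[(b)] $r=2$ and $y\ge y_D+1$.
\end{itemize}

\begin{lemm}\label{L:Green}
There is an absolute constant $L\ge1$ such that, if $z$ and $z'$ are attached to
$D$, then
\[
\cG_D(z,z')\ge\frac{c}{rS_D^2} .
\]
\end{lemm}

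\begin{proof}
Write $S=S_D$. Since there is an attached point and $\beta$ is non-increasing in
$y$, the function $\beta$ does not vanish identically in $\overline D$. So $S>0$. Set
\[
\cO=\{\zeta\in\overline{2D}: Q_D(\zeta)\le\eps S\}.
\]
By \eqref{Riesz}, $\beta\ge(1-2\eps)S$ on $\cO$ and $\beta\le(1+\eps)S$ on
$\overline{10D}$. We use Brownian motion killed on $\Sigma$.

\emph{Step 1.} We claim that $\cG_D(\zeta,\zeta')\ge c_1/(2r)$ for
$\zeta,\zeta'\in\cO$.

The function $\beta$ is harmonic in $\Omega$ and vanishes on $\Sigma$. By optional
stopping, a path issued from $\cO$ is killed before leaving $10D$ with probability
at most $1-(1-2\eps)/(1+\eps)\le3\eps$. Let $\Gamma$ and $\Gamma_\Omega$ be the Green
functions of $10D$ and of $10D\cap\Omega$ in $\R^3$. In $10D\cap\Omega$ we have
\[
\Gamma_\Omega(\cdot,\zeta')=\Gamma(\cdot,\zeta')-\int\Gamma(\cdot,w)\dd\mu(w),
\]
where $\mu$ is the law of the point at which a path issued from $\zeta'$ is killed
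before leaving $10D$. Its mass is at most $3\eps$.

Let $\nu$ be the exit law from $D(\zeta,5r)\subset7D$ of the killed motion issued
from $\zeta$. Its mass is at least $1-3\eps$, and it is dominated by the uniform
probability on the sphere, whose Newtonian potential is at most $1/(20\pi r)$.
Since $\Gamma_\Omega(\cdot,\zeta')$ is superharmonic,
\[
\cG_D(\zeta,\zeta')\ge\Gamma_\Omega(\zeta,\zeta')
\ge\int\Gamma_\Omega(\cdot,\zeta')\dd\nu
\ge\frac{(1-3\eps)c_1}{r}-\frac{3\eps}{20\pi r} .
\]
The claim follows from \eqref{eps}.

\emph{Step 2.} Let $z$ be attached to $D$. Let $\nu_z$ be the exit law of the killed
motion issued from $z$, from the ball $D(z,r)$ in case (a), and from $\{y>y_D\}$ in
case (b). In case (b), we regard $\nu_z$ as a measure on the horizontal unit square
centered at $z_D$. In both cases $\nu_z$ is carried by $\overline{2D}$, and it is
dominated by $C$ times the normalized area measure of the sphere or of the square.
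So \eqref{Riesz} gives $\int Q_D\dd\nu_z\le C\sigma_D\le C_2$, with $C_2$ absolute.
By optional stopping and Markov's inequality,
\[
L\le\beta(z)=\int\beta\dd\nu_z\le2S\,\nu_z(\cO)+2S\,\frac{C_2}{\eps S} .
\]
We take $L=2+2C_2/\eps$, so that $\nu_z(\cO)\ge1/S$. The function $\cG_D$ is
non-negative and superharmonic in each variable. Using Step 1, we conclude that
\[
\cG_D(z,z')\ge\iint\cG_D(\zeta,\zeta')\dd\nu_z(\zeta)\dd\nu_{z'}(\zeta')
\ge\frac{c_1}{2rS^2} . \qedhere
\]
\end{proof}

From now on, $L$ is the constant given by this lemma.

\begin{lemm}\label{L:Harnack}
Let $F\ge0$ be harmonic in $\Omega$, let $z_0$ be attached to $D$, and let $J\ge1$.
Let $A\subset\{y\le y_D+J\}$ be a measurable set of points attached to $D$, with
$|A|\le2$. Then
\[
\iint_AF\dd z\le CJ\,rS_D^2\,|A|^{2/3}F(z_0).
\]
\end{lemm}

\begin{proof}
Set $y_*=y_D-30$. The Green function of the half-cylinder $\{y>y_*\}$ is
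\[
\min(y,y')-y_*+\cE_0(z-z')-\cE_0(z-\tilde z'),
\]
where $\tilde z'$ is the mirror image of $z'$. By \eqref{kernel}, it follows that
$\cG_D(z,z')\le C(J+|z-z'|^{-1})$ for $z'\in A$.

Let $K$ be a compact subset of $A\cap\{F\ge\rho\}$ of positive measure, and set
$v=\iint_K\cG_D(\cdot,z')\dd z'$. Then $v\le CJ|K|^{2/3}$, while
$v(z_0)\ge c|K|/(rS_D^2)$ by Lemma~\ref{L:Green}. The Green potential $v$ is harmonic
outside $K$, so the maximum principle gives $F\ge\rho v/\sup v$. Evaluating at $z_0$
and taking the supremum over $K$, we find
\[
|A\cap\{F\ge\rho\}|\le\big(CJrS_D^2F(z_0)/\rho\big)^3 .
\]
The left-hand side is also at most $|A|$. We integrate the smaller of these two
bounds over $\rho>0$ to conclude.
\end{proof}

\subsection{Proof of Proposition~\ref{P:key}}

\emph{Step 1: the Cauchy formula.} Set $\theta=\min\{1,(\beta-L)_+/L\}$ and
$w=\theta(u-u_0)$. The field $w$ is bounded and Lipschitz on the whole cylinder. Its
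divergence $\nabla\theta\cdot(u-u_0)$ and its curl $\nabla\theta\times(u-u_0)$ vanish
almost everywhere outside the bounded set $\cT=\{L<\beta<2L\}$. Since
$\Delta=\nabla\dv-\curl\curl$, the field
\[
w-\nabla(\cE*\dv w)+\curl(\cE*\curl w)
\]
is bounded and harmonic, hence constant. Letting $y\to-\infty$ and using
\eqref{kernel}, we see that the constant is $-u_0$. We evaluate at $z_0$, where
$w=u(z_0)-u_0$, and use $|u-u_0|\le\sqrt F$. This gives
\begin{equation}\label{Cauchy}
|u(z_0)|\le C\iint_{\cT}|\nabla\cE(z_0-z)|\,|\nabla\beta|\sqrt F\dd z .
\end{equation}

For $A\subset\cT$, set $I(A)=\iint_A|\nabla\beta|\sqrt F\dd z$. Suppose that $|A|\le2$
and that $A$ lies in the projection of $\overline D$, where $D$ is a ball of radius
$r\le2$ to which $z_0$ is attached and which satisfies $S_D\ge3L$. By the
Cauchy--Schwarz inequality and Lemmas~\ref{L:thin} and~\ref{L:Harnack},
\begin{equation}\label{cell}
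I(A)\le C(r\sigma_D)^{\frac12}
\Big(rS_D^2\big(r^3\sigma_D^{3/2}S_D^{-9}\big)^{\frac23}F(z_0)\Big)^{\frac12}
=C\,\frac{r^2\sigma_D}{S_D^2}\sqrt{F(z_0)} .
\end{equation}
Write $z_0=(x_0,y_0)$. The set $\cT$ is covered by the shells and the slabs
\begin{align*}
A_i&=\cT\cap\{2^{-i-1}<|z-z_0|\le2^{-i}\},&& i\ge0,\\
A'_j&=\cT\cap\{|y-y_0-j|\le\tfrac12\},&& j\in\Z\setminus\{0\}.
\end{align*}
They lie in the projections of the closures of $D_i=D(z_0,2^{-i})$ and
$D'_j=D(z_0+je_y,2)$. We denote by $S_i,\sigma_i$ and $S'_j,\sigma'_j$ the quantities
associated with these balls. By \eqref{Cauchy} and \eqref{kernel},
\begin{equation}\label{threesums}
|u(z_0)|\le C\sum_{i\ge0}4^iI(A_i)+C\sum_{j\le-1}I(A'_j)
+C\sum_{j\ge1}e^{-2\pi j}I(A'_j).
\end{equation}
It remains to bound each sum by $C\sqrt{F(z_0)}$.

\emph{Step 2: the shells.} We have $S_i\ge\beta(z_0)=3L$. By \eqref{means} and
\eqref{Frostman},
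\[
c\,\sigma_i\le S_{i-1}-S_i\le C ,
\]
and in particular $S_{i-1}\le CS_i$. Therefore
\[
\sum_{i\ge0}\frac{\sigma_i}{S_i^2}
\le C\sum_{i\ge0}\Big(\frac1{S_i}-\frac1{S_{i-1}}\Big)\le C ,
\]
and \eqref{cell} gives the bound for the first sum.

\emph{Step 3: the slabs below $z_0$.} For $j\le-1$, the point $z_0$ is attached to
$D'_j$, and $S'_j\ge\beta(z_0+je_y)\ge3L$. Since $\omega$ has mass one per period,
$\sum_j\sigma'_j\le C$. So \eqref{cell} also gives the bound for the second sum.

\emph{Step 4: the slabs above $z_0$.} For $j\ge1$, the point $z_0$ and all points of
$A'_j$ are attached to $D'_{-1}$. We apply Lemma~\ref{L:Harnack} with this ball and
$J=j+2$, and Lemma~\ref{L:thin} with the ball $D'_j$. Whether or not $S'_j\ge3L$, we
obtain
\[
I(A'_j)\le C\sqrt j\;\frac{S'_{-1}}{(1+S'_j)^{3}}\sqrt{F(z_0)} .
\]
Since $m(z,r)$ is non-decreasing in $r$, the number $S'_{-1}$ is at most the mean of
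$\beta$ over the shell of radii $2M$ and $3M$ around $z_0-e_y$. Likewise $S'_j$ is at
least the mean of $\beta$ over $D'_j$, a ball which contains a unit cube lying below
its center. As $\bar\beta$ is non-increasing and $1$-Lipschitz,
\[
S'_{-1}\le C\bar\beta(y_0-1-3M)\le C\big(\bar\beta(y_0+j)+j\big)\le C(S'_j+j).
\]
Hence $I(A'_j)\le Cj^{3/2}\sqrt{F(z_0)}$, which gives the bound for the third sum in
\eqref{threesums}. This proves Proposition~\ref{P:key}, and with it
Theorem~\ref{T:Taylor}.

\section{Bubbles and spikes}\label{S:4}

A surface particle is a trajectory $Z(t)=(X(t),Y(t))\in\Sigma(t)$ of the velocity
field. Every point of $\Sigma(t)$ lies on such a trajectory, defined on all of
$[0,T]$. For $g\le0$, the Euler and Bernoulli equations give the classical
relations
\begin{equation}\label{particle}
\dot Y=B,\qquad \ddot Y=a+|g|,\qquad
\frac{\mathrm d}{\mathrm dt}\phi(t,Z(t))=\tfrac12|\dot Z|^2+|g|Y
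\end{equation}
(for the second one, see also \cite[Proposition~4.3]{ABZ1}). Since $P=0$ on
$\Sigma$, we have $a=-\partial_nP/\sqrt{1+|\nabla_x\eta|^2}$.

\subsection{Proof of the speed limit}\label{S:4.1}

By Theorem~\ref{T:Taylor} and \eqref{particle},
\begin{equation}\label{drag}
|\dot Y|\ge U_*\quad\Longrightarrow\quad\ddot Y\ge|g| .
\end{equation}
Suppose that $\dot Y(t)<-U_*$ for some $t>0$. Let $(t_0,t]$ be the largest
subinterval of $(0,t]$ ending at $t$ on which $\dot Y<-U_*$. By \eqref{drag},
$\dot Y$ increases on this interval. So $\dot Y(t_0)<-U_*$, which forces $t_0=0$.
Hence $\dot Y(t)\ge\dot Y(0)+|g|t\ge-U_0+|g|t$.

This proves \eqref{minprinciple} on $\Sigma(t)$, and the maximum principle extends it
to $\Omega(t)$. Integrating in time along each particle gives \eqref{linear}.
Statement $iii)$ of Theorem~\ref{T:speed} is proved in Section~\ref{S:5}.

\subsection{Proof of Corollary~\ref{C:spikes}}

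$i)$ This follows at once from \eqref{drag}.

$ii)$ Fix a time, and consider a particle which is then at a highest point of the
surface. The function $Y$ touches $H$ from below at that time. At this point
$n=e_y$ and $|\nabla\beta|=\gamma$, so \eqref{Taylor} gives
\begin{equation}\label{top}
\ddot Y\ge|g|(1-\gamma).
\end{equation}
Since $\beta\le H-y$ in $\Omega$, we have $\gamma\le1$ there. By Hopf's lemma,
$\gamma<1$ unless the surface is flat. A continuous function is convex if it is
touched from below, at each point, by a $C^2$ function with non-negative second
derivative at that point. So $H$ is convex. If $\psi(0)=0$ and $\eta(0)\neq0$, then
\eqref{top} at $t=0$ shows that $H(t)>H(0)$ for small $t>0$.

Assume now that $H$ is not non-increasing. By convexity, $H$ grows at least
linearly. By \eqref{linear}, there is $K$ such that $b\le KH$ for large $t$. Next,
\[
\ell=\lambda^{-d}\int\eta\gamma\dd x=-\lambda^{-d}\int\eta\,G(\eta)\eta\dd x\le0 .
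\]
So $\bar\beta(-b)\le b$ by \eqref{ell}. Since $\bar\beta$ is convex and
$\bar\beta(H)=0$, we get $\bar\beta(0)\le bH/(b+H)$.

In the strip $0<y<H$, the subharmonic function $\beta$ lies below the harmonic
function with the same boundary values. The Fourier coefficients of $\beta(\cdot,0)$
are bounded by $\bar\beta(0)\le H$. Comparing normal derivatives at a highest point,
we obtain
\[
\gamma\le\frac{\bar\beta(0)}{H}
+H\sum_{\xi\in k\Z^d\setminus\{0\}}\frac{|\xi|}{\sinh(|\xi|H)}
\le\frac{K}{K+1}+o(1)\qquad(t\to+\infty).
\]
By \eqref{top}, there is $\delta>0$ such that $H(t)-\delta t^2$ is convex for large
$t$. Thus $H(t)/t\to+\infty$, and so some particle satisfies $Y(t_1)\ge0$ and
$\dot Y(t_1)>U_*$ at some time $t_1$. We conclude by applying $i)$ to this particle.

$iii)$ The energy $E_k-\frac{|g|}{2}\int\eta^2\dd x$ is conserved. The integral
$\int\psi\dd x$ is conserved as well. Indeed,
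\[
\partial_t\psi=-g\eta-\Big(\tfrac12|V|^2-\tfrac12B^2+BV\cdot\nabla_x\eta\Big),
\]
and the bracket has mean zero by Rellich's identity, obtained by integrating
$\partial_y\phi\,\Delta\phi=0$ over $\Omega$. Since $G(\eta)$ is self-adjoint,
\[
\frac{\mathrm d}{\mathrm dt}\frac12\int\eta^2\dd x=\int\psi\,G(\eta)\eta\dd x
=\int\psi\dd x-\lambda^d\int\psi\dd\omega
\le\lambda^d\big(\max\psi(0)-\min\psi(t)\big).
\]
By \eqref{particle}, $\min\psi(t)\ge\min\psi(0)-|g|\int_0^tb$. Therefore
\[
\lambda^{-d}\frac{\mathrm dE_k}{\mathrm dt}\le|g|\osc\psi(0)+g^2\int_0^tb(t')\dd t' ,
\]
and the result follows from \eqref{linear}.

\subsection{Proof of Proposition~\ref{P:alpha}}

By scaling we may assume that $g=-1$. Set $s=t+\tau$ and $b^*(t)=\max_{[0,t]}b$.
Constants depend only on $d$.

For any $t_0\in\R$, it follows from \eqref{particle} that, along a particle,
\[
\frac{\mathrm d}{\mathrm dt}\big(\phi-(t-t_0)Y\big)
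=\tfrac12|\dot Z|^2-(t-t_0)\dot Y\ge-\tfrac12(t-t_0)^2 .
\]
We integrate this from time $0$, first with $t_0$ equal to the final time and then
with $t_0=-\tau$. By the maximum principle, we obtain
\[
\phi\ge-3s^3,\qquad \phi\ge s\,\cH y-3s^3\qquad\text{in }\Omega(t).
\]

A point with $y<-b^*(t)$ stays in the fluid during $[0,t]$. At such a point,
\eqref{pressure} gives $\partial_t\phi\le\cH y\le\phi/s+3s^2$, that is,
$\partial_t(\phi/s)\le3s$. Hence $|\phi|\le3s^3$ and $\cH y\le6s^2$ in $\{y<-b^*\}$.
By the interior gradient estimate, $|u|\le C_1s$ in $\{y\le-b^*-s^2\}$. This region
contains the level set $\{\beta=b^*+8s^2\}$, because $\beta\le b^*+7s^2$ on its
boundary and $\beta$ is non-increasing in $y$.

If $|u_0|\ge2C_1s$, we may therefore apply Lemma~\ref{L:comparison} with
$\rho=b^*+8s^2$ and $m=|u_0|^2/4$. It shows that $a\ge0$ wherever
\[
|u|\ge U(t):=\big(8b^*(t)+(64+4C_1^2)s^2\big)^{1/2}.
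\]
The function $U$ is non-decreasing and $B(0)\ge-U(0)$. The argument of
\S\ref{S:4.1}, applied on $[0,t]$ with the threshold $U(t)$, gives
$B(t,\cdot)\ge-U(t)$. Thus $b^*\le\tau^2+sU$, and so $U^2\le8sU+Cs^2$. It follows
that $U\le Cs$ and $b^*\le Cs^2$.

\subsection{Proof of Proposition~\ref{P:overturn}}

On an overhanging surface, the sign of $\partial_nP$ no longer controls $\ddot Y$. We
use instead the last relation in \eqref{particle}, together with \eqref{omega},
\eqref{ell} and \eqref{pressure}. None of these requires $\Sigma$ to be a graph.

The map $x+iy\mapsto e^{-ik(x+iy)}$ sends $\Omega\cup\{-\infty\}$ onto a Jordan
domain containing $0$, whose Green function with pole at $0$ is proportional to
$\beta$. The conformal radius of this domain at $0$ is $e^{k\ell}$, and the distance
from $0$ to its boundary is $e^{-kb}$. By Koebe's one-quarter theorem,
\begin{equation}\label{Koebe}
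\ell(t)+b(t)\le\frac{\log4}{k}.
\end{equation}

By \eqref{pressure}, we have $\frac{\mathrm d}{\mathrm dt}\phi(t,-\infty)\le|g|\ell(t)$.
Hence
\[
\int\psi(t)\dd\omega_t=\phi(t,-\infty)\le\max\psi(0)+|g|\int_0^t\ell(t')\dd t' .
\]
On the other hand, \eqref{particle} and the Cauchy--Schwarz inequality imply that,
at any point $(x,y)\in\Sigma(t)$,
\[
\psi\ge\min\psi(0)+\frac{(-b(0)-y)_+^2}{2t}-|g|\int_0^tb(t')\dd t' .
\]
We integrate this inequality against $\omega_t$ and use Jensen's inequality, to get
\[
\frac{(-b(0)-\ell(t))_+^2}{2t}\le\osc\psi(0)+|g|\int_0^t(\ell+b)(t')\dd t' .
\]
The proposition follows by applying \eqref{Koebe} on both sides.

\section{The example of a trochoid}\label{S:5}

We prove statement $iii)$ of Theorem~\ref{T:speed}. Take $d=1$ and $k=1$, and let
$0<U<\sqrt{|g|}$ and $0<\delta<1$. Define the initial domain and velocity by
\[
x+iy=w+i\delta e^{-iw},\qquad u_1-iu_2=-iUe^{-iw},\qquad\operatorname{Im}w\le0 .
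\]
The derivative $1+\delta e^{-iw}$ of the first map has positive real part, so it is
a conformal map onto the region below an analytic graph. A vertical translation
makes the mean of $\eta$ vanish. The velocity derives from the bounded periodic
potential $\operatorname{Re}\big(Ue^{-iw}+\frac12U\delta e^{-2iw}\big)$. These data
are analytic, so they generate a regular solution.

At time $0$ we have $\beta=-\operatorname{Im}w$ and $|u|=Ue^{-\beta}$. By
\eqref{pressure},
\[
P=\tfrac12U^2(1-e^{-2\beta})+g\beta,\qquad\text{and so}\quad
-\partial_nP=(g+U^2)|\nabla\beta|\quad\text{on }\Sigma .
\]
Thus \eqref{Taylor} is an equality on the whole surface. At the tip $w=\pi$ of the
bubble, $B=-U=\min B$ and $|\nabla\beta|=1/(1-\delta)$. The particle at the tip
therefore satisfies
\[
\ddot Y(0)=|g|-\frac{|g|-U^2}{1-\delta},
\]
which is negative when $\delta$ is close to $1$. Then $U_0=U$, but $\min B(t)<-U$ for
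small $t>0$. So \eqref{minprinciple} fails if $U_*$ is replaced by $U$.

\appendix

\section{The harmonic measure of a graph}\label{S:A}

In a simply connected planar domain, Beurling's estimate bounds the harmonic
measure of a small disc by a multiple of $r^{1/2}$, whatever the shape of the
boundary. We prove an analogue for graphs in three dimensions. As in
Section~\ref{S:3}, $d=2$ and $\lambda=1$.

\begin{prop}\label{P:Beurling}
There is an absolute constant $C$, independent of $\eta$, such that
\[
\omega(D(z,r))\le Cr\qquad\text{for all }z\text{ and all }r\le1/10 .
\]
\end{prop}

\begin{proof}
Set $D=D(z,r)$ and $q=\omega(D)$. We may assume that $q>0$. Notice that $4D$ embeds
in the cylinder.

\emph{Step 1: $\beta$ is large on a set which is easy to hit.} By \eqref{means},
$\sup_{2D}\beta\ge m(z,2r)\ge q/(8\pi r)$. The local maximum principle for
non-negative subharmonic functions holds with any positive exponent
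\cite[Theorem~4.1]{HL}. With the exponent $1/2$ it gives
\[
\sup_{2D}\beta\le C\Big(\frac1{|3D|}\iint_{3D}\beta^{1/2}\dd z'\Big)^2
\le C\sup_{\rho>0}\frac{\rho\,|\{\beta\ge\rho\}\cap3D|}{r^3},
\]
where the second inequality follows by integrating the distribution function. So
there is $\rho>0$ such that $A=\{\beta\ge\rho\}\cap\overline{3D}$ satisfies
$\rho|A|/r^3\ge cq/r$.

The Green potential in $4D$ of the indicator function of $A$ is at most $Cr^2$, and
it is at least $c|A|/r$ on $D$. Hence a Brownian motion (not killed on $\Sigma$)
issued from any point of $D$ hits $A$ before leaving $4D$ with probability at least
$p=c|A|/r^3$. We have
\begin{equation}\label{prho}
p\rho\ge cq/r .
\end{equation}

\emph{Step 2: translates of the surface.} Let $h=10r$. For $j\ge0$, denote by
$\Sigma_j,\beta_j,\omega_j,D_j,A_j$ the translates of $\Sigma,\beta,\omega,D,A$ by
$jhe_y$. Since $\Sigma$ is a graph, the surfaces $\Sigma_j$ are ordered, and
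$\beta_j\le\beta_{j+1}$.

Let $W$ be a Brownian motion on the cylinder with initial law $\omega$, and let
$\tau_j$ be its first hitting time of $\Sigma_j$. Almost surely these times are
finite, $0=\tau_0<\tau_1<\cdots$, and $\tau_j\to+\infty$. If $f$ is bounded, harmonic
below $\Sigma_j$ and continuous up to $\Sigma_j$, then \eqref{omega} gives
\[
\mathbb E f(W_{\tau_j})=\int f\dd\omega=f(-\infty)=\int f\dd\omega_j .
\]
So $W_{\tau_j}$ has law $\omega_j$.

The function $\beta_j-\beta_{j-1}$ is bounded and harmonic below $\Sigma_{j-1}$, with
limit $h$ at $-\infty$. It equals $\beta_j$ on $\Sigma_{j-1}$. Therefore
$\mathbb E\beta_j(W_{\tau_{j-1}})=h$. On $[\tau_{j-1},\tau_j]$ the process
$\beta_j(W)$ is a non-negative local martingale. Let $E_j$ be the event that
$\beta_j(W)\ge\rho$ at some time of this interval. By the maximal inequality,
\begin{equation}\label{Doob}
\mathbb P(E_j)\le h/\rho .
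\end{equation}

\emph{Step 3: counting.} Call an index $j\ge0$ \emph{successful} if
$W_{\tau_j}\in D_j$ and if the path then hits $A_j$, at a time $T_j>\tau_j$, before
leaving $4D_j$. By the strong Markov property, each index is successful with
probability at least $qp$.

If $j$ is successful, let $i=i(j)>j$ be the index such that
$\tau_{i-1}<T_j\le\tau_i$. Then $\beta_i(W_{T_j})\ge\beta_j(W_{T_j})\ge\rho$, so the
event $E_{i(j)}$ occurs.

Suppose that $j<j'$ are both successful. The path stays in $4D_j$ during
$[\tau_j,T_j]$, whereas $W_{\tau_{j'}}$ lies in $D_{j'}$, which does not meet $4D_j$.
Hence $T_j<\tau_{j'}$, and so $i(j)\le j'<i(j')$. Consequently, the number of
successful indices in $\{0,\dots,N-1\}$ exceeds by at most one the number of events
among $E_1,\dots,E_N$ which occur. Taking expectations and using \eqref{Doob}, we
obtain
\[
Nqp\le1+Nh/\rho .
\]
Letting $N\to+\infty$ gives $qp\rho\le10r$. By \eqref{prho}, this implies that
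$q^2\le Cr^2$.
\end{proof}

\end{document}
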